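# A short proof of the description of complete interpolating sequences in small Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Omari characterized the complete interpolating sequences of the Fock spaces $\mathcal F^p_\varphi$, $\varphi(z)=\alpha(\log^+|z|)^2$, $1\le p<\infty$, by an Avdonin-type condition. Mironov unified the statement and extended it to $0<p\le\infty$. We give a short, self-contained proof for the whole range. Both directions are read off from one formula for the size of the Lagrange functions, valid for every separated sequence. No reference sequence is used.

## 1. Introduction

Fix $\alpha>0$ and $0<p\le\infty$, with $2/p=0$ when $p=\infty$. Put $\varphi(z)=\alpha(\log^+|z|)^2$. The space $\mathcal F=\mathcal F^p_\varphi$ consists of the entire functions $f$ with $fe^{-\varphi}\in L^p(\mathbb C,dA)$, where $dA$ is area measure. A countable set $\Gamma\subset\mathbb C$ is *complete interpolating* if it is both sampling and interpolating. This means that
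$$f\mapsto\big(f(\gamma)(1+|\gamma|)^{2/p}e^{-\varphi(\gamma)}\big)_{\gamma\in\Gamma}$$
is a bounded bijection $\mathcal F\to\ell^p(\Gamma)$ with bounded inverse.

Put
$$\rho(z,\zeta)=\frac{|z-\zeta|}{\max(1,|z|,|\zeta|)},$$
and call $\Gamma$ *separated* if $\inf_{\gamma\ne\gamma'}\rho(\gamma,\gamma')>0$. This is the notion used in [1, 8]: their distance is comparable to $d=|z-\zeta|/(1+\min(|z|,|\zeta|))$, and $d/(1+d)\le\rho\le2d$. An infinite separated set can be listed as $\gamma_0,\gamma_1,\dots$ in order of nondecreasing modulus. We always do so, and we set
$$d_n=2\alpha\log^+|\gamma_n|-\frac2p-n .$$

**Theorem.** *Let $0<p\le\infty$. The set $\Gamma$ is complete interpolating for $\mathcal F^p_\varphi$ if and only if it is infinite and separated, and*
$$(d_n)\text{ is bounded},\qquad \sup_{n\ge0}\ \frac1N\Big|\sum_{k=n+1}^{n+N}d_k\Big|<\frac12\quad\text{for some }N\ge1. \tag{A}$$

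Condition (A) is equivalent to the existence of $\varepsilon,C>0$ such that
$$\Big|\sum_{k\in I}d_k\Big|\le\Big(\frac12-\varepsilon\Big)|I|+C\quad\text{for every finite interval }I\subset\{0,1,2,\dots\}. \tag{A$'$}$$
To get (A′), cut $I$ into blocks of length $N$ and a bounded number of leftover terms. For the converse, take $|I|=1$ and $|I|=N>C/\varepsilon$. In particular, (A) is unaffected by changing, inserting or deleting finitely many terms of $(d_n)$.

### Previous results

Borichev and Lyubarskii [4] constructed a complete interpolating sequence for $p=2$. Baranov, Dumont, Hartmann and Kellay [1] proved the Theorem for $p=2,\infty$. Closely related Hilbert space results are due to Belov, Mengestie and Seip [2].

Omari [8, Theorems 1 and 2] settled $1\le p<\infty$, with a statement in five cases that we recover in Section 5. Mironov [7, Theorem 1] found the uniform statement above and included $0<p<1$. His is the simplest earlier proof that I know of. He also treats a two-sided space, and Kellay and Omari [6] treat more general radial weights. We do not consider those extensions.

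The proof in [8], modelled on [1], has four stages.

1. Canonical products are estimated in terms of $e^{\varphi(z)}$, $\operatorname{dist}(z,\Gamma)$ and powers of $|z|$.
2. A geometric reference sequence is proved to be complete interpolating.
3. A general $\Gamma$ is compared with the reference sequence through a matrix of Hilbert transform type.
4. For necessity, Hadamard factorization identifies the biorthogonal functions. One argument by contradiction shows that $(d_n)$ is bounded. This makes the matrix estimates available, and a second argument by contradiction, with several cases, gives the strict inequality.

Mironov streamlines this scheme but keeps the product estimates, the reference sequence and the comparison matrix. The paper [6] also works from a reference sequence.

### What is new

The Theorem is known; the contribution is the proof. Lemma 2 shows that, for *every* separated sequence, a weighted Lagrange function has the size of a maximum of Gaussians whose heights are given by the sums in (A). The lemma comes from completing a square, and it assumes nothing about $(d_n)$. It replaces stage 1 and removes stages 2 and 3. Stage 4 becomes a direct estimate, inequality (8), which gives both parts of (A) at once.

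We use only Jensen's formula, the Schwarz lemma and the sub-mean value inequality. All finite $p$ are treated together, and $p=\infty$ needs one short extra paragraph.

Several ingredients are familiar. Lemma 1 is standard (compare [3, Lemma 4.1]), and we include its proof. Lagrange series and the comparison of a lacunary product with its dominant term are used in [1, 4, 7, 8]. The last step of the proof is a discrete form of a well-known argument for Datko's stability theorem [5].

## 2. Notation and standard facts

Constants in $\lesssim$ and $\asymp$ depend only on $\alpha$, $p$ and $\Gamma$. Put
$$h=\frac1{2\alpha},\qquad \langle z\rangle=\max(1,|z|),\qquad x(z)=\frac1h\log\langle z\rangle-\frac2p,$$
$$w(z)=e^{-hx(z)^2/2},\qquad d\mu=\langle z\rangle^{-2}dA .$$
Expanding the square shows that $w$ is a constant multiple of $\langle z\rangle^{2/p}e^{-\varphi}$. We may therefore work with
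$$\|f\|=\|fw\|_{L^p(\mu)},\qquad Tf=\big(f(\gamma)w(\gamma)\big)_{\gamma\in\Gamma}.$$
So $\Gamma$ is complete interpolating exactly when $T$ maps $\mathcal F$ onto $\ell^p$ and $\|Tf\|_p\asymp\|f\|$.

On the unit disc $x$ is constant, and outside it $d\mu=h\,dx\,d\theta$. For separated $\Gamma$ we write $x_n=x(\gamma_n)=n+d_n$.

**Lemma 1.** *Let $f\in\mathcal F$.*

*(a) $|f(z)|w(z)\lesssim\|f\|$ for all $z$.*

*(b) If $f(\zeta)=0$, then $|f(z)|w(z)\lesssim\|f\|\,|z-\zeta|/\langle\zeta\rangle$ for all $z$.*

*(c) If $\Gamma$ is separated, then $\|Tf\|_p\lesssim\|f\|$, and $\sum_ke^{-h|x(z)-x_k|}\lesssim1$ for all $z$.*

*Proof.* On the disc $D=D(\zeta,\langle\zeta\rangle/2)$ we have $\langle z\rangle\asymp\langle\zeta\rangle$, so $|x(z)-x(\zeta)|\lesssim1$. There is a holomorphic $g$ on $D$ with $|g|\asymp w$. If $|\zeta|<2$, take $g=1$. Otherwise take $g(z)=w(\zeta)(z/\zeta)^{-x(\zeta)}$, for which $w(z)=|g(z)|e^{-h(x(z)-x(\zeta))^2/2}$.

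For $p<\infty$ and $0<r\le1/2$, the sub-mean value inequality for $|fg|^p$ gives
$$|f(\zeta)w(\zeta)|^p\lesssim r^{-2}\int_{D(\zeta,r\langle\zeta\rangle)}|fw|^p\,d\mu. \tag{1}$$
This proves (a), which is trivial for $p=\infty$. Part (b) follows from the Schwarz lemma applied to $fg$ when $z\in D$, and from (a) when $z\notin D$.

If $\Gamma$ is separated, the discs $D(\gamma_k,r\langle\gamma_k\rangle)$ are disjoint for some $r\le 1/2$. Summing (1) gives $\|Tf\|_p\lesssim\|f\|$, which again is trivial for $p=\infty$. Each of these discs has $\mu$-measure $\gtrsim1$, and $x$ has bounded oscillation on it. Since $\mu\{t\le x\le t+1\}\lesssim1$ for all $t$, each unit interval contains a bounded number of the $x_k$. This gives the last claim. ∎

For an entire $f\not\equiv0$ and $t\ge0$, let $M_f(t)$ be the geometric mean of $|f|w$ on the circle of radius $r_t=e^{h(t+2/p)}\ge1$, on which $x=t$:
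$$M_f(t)=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|fw|(r_te^{i\theta})\,d\theta\Big).$$
We need two properties:
$$\|M_f\|_{L^p(0,\infty)}\lesssim\|f\|, \tag{2}$$
$$M_{fg}\ge c(g)\,M_f\quad\text{with }c(g)>0,\text{ for every entire }g\not\equiv0. \tag{3}$$
The first holds because geometric means are at most $L^p$ means. The second holds because the circular means of $\log|g|$ are nondecreasing in the radius, by Jensen's formula.

## 3. The size of the Lagrange functions

Let $\Gamma$ be infinite and separated. By Lemma 1(c) with $z=0$, we have $\sum_k\langle\gamma_k\rangle^{-1}<\infty$. Hence
$$L_n(z)=\frac1{w(\gamma_n)}\prod_{k\ne n}\frac{z-\gamma_k}{\gamma_n-\gamma_k}$$
is entire. Its zeros are simple and are the points $\gamma_k$, $k\neq n$, and $L_n(\gamma_n)w(\gamma_n)=1$. For integers $n,m\ge0$ put
$$S_{nm}=\begin{cases}\displaystyle\sum_{n<k\le m}\big(\tfrac12+d_k\big),& m\ge n,\\[3mm] \displaystyle\sum_{m\le k<n}\big(\tfrac12-d_k\big),& m\le n.\end{cases}$$

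**Lemma 2.** *Let*
$$B_n(t)=\max_{m\ge0}\ \exp\Big(h\Big[\tfrac12d_n^2-S_{nm}-\tfrac12(t-m)^2\Big]\Big).$$
*Then, uniformly in $n$,*
$$|L_n(z)|w(z)\lesssim B_n(x(z))\quad(z\in\mathbb C),\qquad\qquad M_{L_n}(t)\asymp B_n(t)\quad(t\ge0).$$

*Proof.* Fix $n$ and put
$$P(z)=\prod_{k\ne n}\rho(z,\gamma_k),\qquad U(t)=\sum_{k\ne n}(t-x_k)_+-\frac{t^2}2 .$$
Since $|z-\gamma_k|=\rho(z,\gamma_k)\,\langle\gamma_k\rangle\,e^{h(x(z)-x_k)_+}$, we have the identity
$$|L_n(z)|w(z)=\frac{P(z)}{P(\gamma_n)}\,e^{h[U(x(z))-U(x_n)]}. \tag{4}$$

Consider first $P$. The triangle inequality gives $|\rho(z,\gamma_k)-1|\le e^{-h|x(z)-x_k|}$, so $P(z)\lesssim1$ by Lemma 1(c). At $z=\gamma_n$ the factors are also bounded below, so $|\log\rho|\lesssim|\rho-1|$ for each of them, and $P(\gamma_n)\asymp1$.

By Jensen's formula, the mean of $\log|z-\gamma_k|$ on $|z|=r$ is $\log\max(r,|\gamma_k|)$. Thus each $\log\rho(\cdot,\gamma_k)$ has mean zero on every circle $|z|=r\ge1$. So does their sum $\log P$, whose tail converges uniformly on the circle.

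It remains to show that the exponential in (4) equals $B_n(x(z))$. Let $y_0\le y_1\le\cdots$ be the sequence $(x_k)$ with the term $x_n$ omitted. Then
$$\sum_j(t-y_j)_+=\max_{m\ge0}\sum_{j<m}(t-y_j),$$
and for $t=x_n$ the maximum is attained at $m=n$. Completing the square and using $m^2/2=\sum_{j<m}(j+\frac12)$, we get
$$U(t)=\max_{m\ge0}\Big[c_m-\tfrac12(t-m)^2\Big],\qquad U(x_n)=c_n-\tfrac12d_n^2,\qquad\text{where } c_m=\sum_{j<m}\big(j+\tfrac12-y_j\big).$$
The $j$th summand of $c_m$ is $\frac12-d_j$ for $j<n$, and $-(\frac12+d_{j+1})$ for $j\ge n$. Hence $c_n-c_m=S_{nm}$, and $e^{h[U(t)-U(x_n)]}=B_n(t)$. ∎

Keeping a single term of the maximum, we obtain
$$M_{L_n}(t)\gtrsim e^{-hS_{nm}}\qquad(m\le t\le m+1). \tag{5}$$

## 4. Proof of the Theorem

### Sufficiency

Let $\Gamma$ be infinite and separated, and assume (A′). By Lemma 1(c), $T$ is bounded.

*Interpolation.* By (A′), $(d_n)$ is bounded and $S_{nm}\ge\varepsilon|n-m|-C$. Also $\frac12(t-m)^2\ge\varepsilon|t-m|-\frac12\varepsilon^2$. With $\eta=h\varepsilon/2$, Lemma 2 therefore gives
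$$|L_n(z)|w(z)\lesssim e^{-2\eta|x(z)-n|}.$$
So for $a\in\ell^p$ the series $f=\sum a_nL_n$ converges locally uniformly, $Tf=a$, and
$$|f|w\lesssim\sum_n|a_n|e^{-2\eta|x-n|}\lesssim\sup_n|a_n|e^{-\eta|x-n|}.$$
It follows that $\|f\|\lesssim\|a\|_p$. This is immediate for $p=\infty$, and for $p<\infty$ we have
$$\|f\|^p\lesssim\sum_n|a_n|^p\int_{\mathbb C} e^{-p\eta|x-n|}\,d\mu\lesssim\sum_n|a_n|^p.$$

*Uniqueness.* Suppose that $f\in\mathcal F$ vanishes on $\Gamma$ and $f\not\equiv0$. Then $f=(z-\gamma_0)L_0\,g$ with $g$ entire. The geometric mean of $|z-\gamma_0|$ on $|z|=r_m$ is at least $r_m\ge e^{hm}$. By (3), (5) and (A′),
$$M_f(m)\gtrsim c(g)\,e^{h(m-S_{0m})}=c(g)\exp\Big(h\sum_{k=1}^m\big(\tfrac12-d_k\big)\Big)\longrightarrow\infty\qquad(m\to\infty).$$
This contradicts Lemma 1(a). Hence $T$ is bijective with bounded inverse.

### Necessity

Let $\Gamma$ be complete interpolating. It is infinite, because $\mathcal F$ contains all polynomials. Let $f_\gamma\in\mathcal F$ be the preimage under $T$ of the unit vector at $\gamma$, so that $\|f_\gamma\|\lesssim1$. Lemma 1(b), applied to $f_\gamma$, gives $|\gamma-\gamma'|\gtrsim\langle\gamma'\rangle$ for all distinct $\gamma,\gamma'\in\Gamma$. So $\Gamma$ is separated and Lemma 2 applies.

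*Step 1: $L_n=f_{\gamma_n}$.* Write $f=f_{\gamma_n}$. The quotient $g=f/L_n$ is entire and not identically zero. By Lemma 2 and (3),
$$|L_n(z)|w(z)\lesssim M_{L_n}(x(z))\le c(g)^{-1}M_f(x(z))\qquad(|z|\ge r_0).$$
By (2), $L_n\in\mathcal F$. Since $TL_n=Tf$ and $T$ is injective, $L_n=f$. In particular, $\|L_n\|\lesssim1$ uniformly in $n$.

*Step 2: a summability bound.* If $p<\infty$, then (5) and (2) give
$$\sum_me^{-phS_{nm}}\lesssim\int_0^\infty M_{L_n}(t)^p\,dt\lesssim\|L_n\|^p\lesssim1. \tag{6}$$

If $p=\infty$, then $\|\sum a_nL_n\|\lesssim1$ for all finite sums with $|a_n|=1$. Choosing the phases at a given point shows that $\sum_n|L_n|w\lesssim1$ everywhere. Average this over $|z|=r_m$. Since arithmetic means dominate geometric means, (5) gives
$$\sum_ne^{-hS_{nm}}\lesssim\sum_nM_{L_n}(m)\lesssim1. \tag{7}$$

*Step 3: condition (A).* By (6) or (7), there are $\kappa,K>0$ such that the numbers $b_{nm}=e^{-\kappa S_{nm}}$ have all row sums at most $K$, or all column sums at most $K$. In either case each $b_{nm}$ is at most $K$.

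If $j$ lies between $n$ and $m$, endpoints included, then $S_{nm}=S_{nj}+S_{jm}$. Summing over these $j$ gives
$$(|n-m|+1)\,b_{nm}=\sum_jb_{nj}b_{jm}\le K^2 .$$
Apply this to $S_{n,n+N}$ and $S_{n+N+1,n+1}$, which equal $\frac N2\pm\sum_{k=n+1}^{n+N}d_k$. We obtain
$$\Big|\sum_{k=n+1}^{n+N}d_k\Big|\le\frac N2-\frac1\kappa\log\frac{N+1}{K^2}\qquad(n\ge0,\ N\ge1). \tag{8}$$
Taking $N=1$ shows that $(d_n)$ is bounded. Taking any $N\ge K^2$ gives the strict inequality in (A). ∎

**Remark.** For $p<\infty$, the proof of necessity used only two facts: no nonzero function in $\mathcal F$ vanishes on $\Gamma$, and the unit vectors have uniformly bounded preimages under $T$. These two properties therefore already imply that $\Gamma$ is complete interpolating.

## 5. Omari's formulation

In [8] the points of $\Gamma$ are written as $\gamma_n=e^{(n+1)/(2\alpha)}e^{\delta_n}e^{i\theta_n}$, with nondecreasing moduli. The infimum and supremum over $n$ of $\frac1N\sum_{k=n+1}^{n+N}\delta_k$ are denoted by $\nabla_N$ and $\Delta_N$.

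Let $s\in\mathbb R$ and $l\in\{-1,0,1\}$. Form $\Gamma'$ from $e^{-s/(2\alpha)}\Gamma$ by removing any one point if $l=1$, doing nothing if $l=0$, and adding any new point if $l=-1$. Then $\Gamma'$ is separated if and only if $\Gamma$ is. In that case its deviations are, for all large $n$,
$$d_n'=2\alpha\delta_{n+l}+1+l-s-\frac2p .$$
Condition (A) ignores finitely many terms. So the Theorem says that $\Gamma'$ is complete interpolating if and only if $\Gamma$ is separated, $(\delta_n)$ is bounded, and for some $N$
$$\frac1p-\frac{l-s}2-\frac34<\alpha\nabla_N\le\alpha\Delta_N<\frac1p-\frac{l-s}2-\frac14 .$$
With $1/p+1/q=1$, this gives all five cases of [8]:

| Statement in [8] | Set $\Gamma'$ | $(l,s)$ | Interval containing $\alpha\nabla_N$ and $\alpha\Delta_N$ |
|---|---|---|---|
| Theorem 1(A), $1\le p<\frac43$ | $\Gamma\setminus\{*\}$ | $(1,0)$ | $(-\frac14-\frac1q,\ \frac14-\frac1q)$ |
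| Theorem 1(B), $\frac43<p<4$ | $\Gamma$ | $(0,0)$ | $(\frac14-\frac1q,\ \frac1p-\frac14)$ |
| Theorem 1(C), $p>4$ | $\Gamma\cup\{*\}$ | $(-1,0)$ | $(\frac1p-\frac14,\ \frac1p+\frac14)$ |
| Theorem 2, $p=\frac43$ | $(e^{-1/(4\alpha)}\Gamma)\setminus\{*\}$ | $(1,\frac12)$ | $(-\frac14,\ \frac14)$ |
| Theorem 2, $p=4$ | $e^{-1/(4\alpha)}\Gamma$ | $(0,\frac12)$ | $(-\frac14,\ \frac14)$ |
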